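\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\wH}{\widetilde H}

\begin{document}

\title{Identifying a multiple-merger coalescent from a single genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what one genealogical tree reveals about the coalescent that produced it. For any two exchangeable coalescents and any sample size $n$, we evaluate the Hellinger distance between the two laws of the tree up to universal constants. It follows that two $\Lambda$-coalescents can be told apart as $n\to\infty$ if and only if an explicit series diverges. When $\Lambda$ has successive indices $2>\alpha_1>\alpha_2>\cdots$ with $\alpha_1>1$, the index $\alpha_i$ is identifiable exactly when $\alpha_i\ge\alpha_1-1/2$. We estimate the indices strictly above this boundary, and their number, from the node degrees alone. The rate for $\alpha_i$ is $n^{1/2-(\alpha_1-\alpha_i)}$, and it cannot be improved even if all branch lengths are known.
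\end{abstract}

\section{Introduction}

Let $\Pi$ be an exchangeable coalescent, describing the ancestry of a sample of $n$ individuals at a locus without recombination. Only one realization of $\Pi$ is available: a larger sample refines the same tree and does not supply a new one. We want to know which features of the law of $\Pi$ can be recovered as $n\to\infty$, and how fast. We suppose that the tree itself is observed. Whatever cannot be recovered in this favorable situation cannot be recovered from DNA sequences at the locus either.

Much of the paper deals with the $\Lambda$-coalescents of Pitman (1999) and Sagitov (1999). Here $\Lambda$ is a nonzero finite measure on $[0,1)$, and when $b$ lineages are present, mergers of $k$ of them occur at total rate
\begin{equation}\label{rates}
q_{b,k}=\binom bk\int x^{k-2}(1-x)^{b-k}\Lambda(dx),\qquad 2\le k\le b.
\end{equation}
Kingman's coalescent corresponds to $\Lambda=\delta_0$. The measure $F(dx)=x^{-2}\Lambda(dx)$ on $(0,1)$ is the intensity of reproduction events in which one family replaces a fraction $x$ of the population.

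Inference on $\Lambda$ is a basic problem for populations with skewed reproduction, and so is separating its effect from that of a varying population size; see Eldon, Birkner, Blath and Freund (2015). The existing theory gives partial answers. Spence, Kamm and Song (2016) obtain identifiability from the \emph{expected} site frequency spectrum, which amounts to having infinitely many independent loci. For one locus with recurrent mutation, sampled at one time, Koskela, Jenkins and Span\`o (2018) show that Bayesian inference on the whole of $\Lambda$ is inconsistent. However, the sampling formulae of Berestycki, Berestycki and Limic (2014) show that the leading index of regular variation of $\Lambda$ can be recovered from one locus. Methods which take a single genealogy as their data have been developed by Hoscheit and Pybus (2019) and Zhang and Palacios (2025), and Johndrow and Palacios (2019) give limits on learning the population size under Kingman's model. To our knowledge, the general question has remained open: which pairs $\Lambda,\Lambda'$ can be told apart from one genealogy?

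Our starting point is an idea of A\"it-Sahalia and Jacod (2012). They consider a L\'evy process whose jump measure is a sum of power laws with indices $\beta_1>\beta_2>\cdots$. A lower order term can be seen only if its contribution to the jump counts is at least as large as the square-root fluctuation of the leading term. They make this exact with a Hellinger integral, find the boundary $\beta_1/2$, and estimate the visible indices by eliminating the terms in turn.

Suppose now that $F$ is such a sum, with indices $\alpha_1>\alpha_2>\cdots$ and $1<\alpha_1<2$. A tree with $n$ leaves has of the order of $n$ mergers, of which about $n^{1-(\alpha_1-\alpha_i)}$ are due to the $i$th term. Comparing this number with $\sqrt n$ suggests the boundary $\alpha_1-1/2$.

The criterion for L\'evy processes does not apply to prove this. A reproduction event is seen only through a binomial sample of the lineages still present. The number of those lineages is random, depends on $\Lambda$, and may become finite immediately. We overcome this by observing that sampling consistency makes the Hellinger information per unit of time an \emph{increasing} function of the number of lineages. The total information is then governed by its mean, for every exchangeable coalescent and every $n$. For $\Lambda$-coalescents we deduce, with no regularity assumption, that $\Lambda$ and $\Lambda'$ can be told apart if and only if
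\begin{equation}\label{series}
\sum_{b\ge2}\frac1{\gamma_b}\sum_{k=2}^b\Bigl(\sqrt{q_{b,k}}-\sqrt{q'_{b,k}}\Bigr)^2=\infty,
\qquad\text{where }\gamma_b=\sum_{k=2}^b(k-1)q_{b,k}.
\end{equation}

Section \ref{s2} sets up the notation. Section \ref{s3} contains the general identifiability results, and Section \ref{s4} applies them to the successive indices. Estimators are constructed in Section \ref{s5}, and their rates are shown to be optimal in Section \ref{s6}. Section \ref{s7} concludes, and the proofs are in the Appendix.

\section{Genealogies and their successive indices}\label{s2}

An exchangeable coalescent is a process on the partitions of $\mathbb N$, started from singletons, whose restriction $\Pi^n$ to $[n]=\{1,\ldots,n\}$ is a Markov chain of the following kind. When there are $b$ blocks, they are merged according to a partition $\pi$ of $[b]$ at a rate $q_b(\pi)$, which is invariant under permutations. Here and below $\pi$ ranges over the partitions other than the one into singletons. The rates are consistent:
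\begin{equation}\label{cons}
q_b(\pi)=\sum_{\pi'\text{ on }[b+1]:\ \pi'|_{[b]}=\pi}q_{b+1}(\pi').
\end{equation}
Simultaneous multiple mergers are allowed; see Schweinsberg (2000b) and M\"ohle and Sagitov (2001). We put $\lambda_b=\sum_\pi q_b(\pi)$ and suppose $\lambda_2>0$, so that $\lambda_b>0$ for all $b\ge2$.

The number $N^n_t$ of blocks of $\Pi^n_t$ is a Markov chain whose transition rates do not depend on $n$. As $n\to\infty$ it increases to a limit $N_t\le\infty$. We use the following theorem of Schweinsberg (2000a), for a $\Lambda$-coalescent with no mass at $1$. If $\sum_b1/\gamma_b<\infty$, then almost surely $N_t<\infty$ for all $t>0$, and the coalescent is said to \emph{come down from infinity}. Otherwise, almost surely $N_t=\infty$ for all $t$.

We consider two observation schemes. The \emph{genealogy} is the path of $\Pi^n$, and it generates a $\sigma$-field $\cG_n$. The \emph{ranked tree} is the sequence of partitions visited by $\Pi^n$, without the times, and it generates $\cR_n\subset\cG_n$. The ranked tree is unaffected by a time change, which is the usual way of modeling a varying population size. Both families increase with $n$, and we set $\cG=\bigvee_n\cG_n$ and $\cR=\bigvee_n\cR_n$.

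The next assumption is not used in Section \ref{s3}. It transposes to $F$ the expansion of A\"it-Sahalia and Jacod (2012).

\begin{assumption}\label{A1}
We have $\Lambda(\{0\})=0$. There are numbers $2>\alpha_1>\cdots>\alpha_{j+1}\ge0$ with $\alpha_1>1$, numbers $a_1,\ldots,a_j>0$, and a constant $K_0$, such that
\[
\Bigl|F((u,1))-\sum_{i=1}^j\frac{a_i}{u^{\alpha_i}}\Bigr|\le\frac{K_0}{u^{\alpha_{j+1}}},\qquad 0<u<1.
\]
\end{assumption}

\begin{definition}
The numbers $\alpha_1,\ldots,\alpha_j$ are the \emph{successive indices} of the coalescent. We write $\eta_i=\alpha_1-\alpha_i$ for their distances to the leading one.
\end{definition}

\begin{example}
The $\mathrm{Beta}(2-\alpha,\alpha)$ measure with $1<\alpha<2$ satisfies Assumption \ref{A1} with $j=1$, $\alpha_1=\alpha$ and $\alpha_2=\alpha-1$. Independent reproduction mechanisms add their measures $\Lambda$, so a population subject to several of them has several indices.
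\end{example}

\section{Identifiability in the general case}\label{s3}

Consider two coalescents with laws $\PP$ and $\PP'$. Primes refer to the second one. Let $\rho_n$ and $\widetilde\rho_n$ be the Hellinger affinities $\int\sqrt{d\PP\,d\PP'}$ on $\cG_n$ and on $\cR_n$.

\begin{definition}
The two coalescents are \emph{distinguishable} from the genealogy if $\PP\perp\PP'$ on $\cG$, and from the ranked tree if $\PP\perp\PP'$ on $\cR$.
\end{definition}

These properties mean that $\rho_n\to0$, respectively $\widetilde\rho_n\to0$. Equivalently, there are tests based on the first $n$ individuals whose two error probabilities tend to $0$.

For $b\ge2$ we set
\[
H_b=\sum_\pi\Bigl(\sqrt{q_b(\pi)}-\sqrt{q'_b(\pi)}\Bigr)^2,\qquad
\theta_b=\sum_\pi\sqrt{\frac{q_b(\pi)q'_b(\pi)}{\lambda_b\lambda'_b}},
\]
and $\wH_b=\lambda_b(1-\theta_b^2)$ and $\wH'_b=\lambda'_b(1-\theta_b^2)$, with $H_1=\wH_1=\wH'_1=0$. The mean information in the two schemes is
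\begin{align*}
I_n&=\max\Bigl(\E\int_0^\infty H_{N^n_t}\,dt,\ \E'\int_0^\infty H_{N^n_t}\,dt\Bigr),\\
\widetilde I_n&=\max\Bigl(\E\int_0^\infty \wH_{N^n_t}\,dt,\ \E'\int_0^\infty \wH'_{N^n_t}\,dt\Bigr).
\end{align*}

\begin{theorem}\label{T1}
For any two exchangeable coalescents and any $n\ge2$,
\[
1-\tfrac12I_n\le\rho_n\le(1+2I_n)^{-1/6},\qquad
1-\widetilde I_n\le\widetilde\rho_n\le(1+2\widetilde I_n)^{-1/6}.
\]
In particular, $1-\rho_n$ is comparable to $I_n\wedge1$, and $1-\widetilde\rho_n$ to $\widetilde I_n\wedge1$, with universal constants.
\end{theorem}

\begin{remark}
With $m$ independent loci the affinity is $\rho_n^m$, and the smallest sum of the two error probabilities lies between $1-\sqrt{1-\rho_n^{2m}}$ and $\rho_n^m$. The number of loci needed to bring this sum below $1/4$ is thus of order $1+1/I_n$. This holds uniformly over all sample sizes and all pairs of models.
\end{remark}

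For $\Lambda$-coalescents, $H_b$ is the inner sum in (\ref{series}), and the information can be evaluated. Put
\[
S=\sum_{b\ge2}\frac{H_b}{\gamma_b},\qquad \widetilde S=\sum_{b\ge2}\frac{\wH_b}{\gamma_b}.
\]

\begin{theorem}\label{T2}
Let $\Lambda$ and $\Lambda'$ be any two nonzero finite measures on $[0,1)$.
\begin{enumerate}
\item[(i)] They are distinguishable from the genealogy if and only if $S=\infty$. If $S<\infty$ and neither is a multiple of $\delta_0$, then $\PP$ and $\PP'$ are equivalent on $\cG$.
\item[(ii)] The same holds for the ranked tree, with $\widetilde S$ and $\cR$ in place of $S$ and $\cG$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
\begin{enumerate}
\item[(i)] A measure $\Lambda$ is distinguishable from every $\Lambda'\ne\Lambda$ on the basis of the genealogy if and only if its coalescent does not come down from infinity.
\item[(ii)] Suppose that the coalescent comes down from infinity and $\Lambda((0,1))>0$. Then $\PP$ is equivalent on $\cG$ to the law given by some purely atomic measure, and also to the law given by some measure having a density on $(0,1)$.
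\item[(iii)] Let $c>0$, and let $\Lambda_1$ be a finite measure on $(0,1)$. In either observation scheme, $c\delta_0+\Lambda_1$ is distinguishable from $c\delta_0$ if and only if $\int x^{-1}\Lambda_1(dx)=\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (ii) has no counterpart for L\'evy processes, where infinite and mutually singular jump measures give singular laws. The difference is that a genealogy never shows the exact size of a reproduction event once finitely many lineages remain.
\end{remark}

\section{Identifiability of the successive indices}\label{s4}

\begin{definition}
The class $\cT$ consists of the measures $\Lambda$ on $(0,1)$ such that
\begin{equation}\label{classT}
F(dx)=\sum_{i=1}^J\frac{a_i\alpha_i}{x^{1+\alpha_i}}\,dx+\widetilde F(dx),
\end{equation}
where $J$ is finite, $2>\alpha_1>\cdots>\alpha_J>0$, $\alpha_1>1$, all $a_i>0$, and $\widetilde F$ is a finite measure. The \emph{principal part} of $\Lambda$ is the sum of the power terms in (\ref{classT}) for which $\alpha_i\ge\alpha_1-1/2$.
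\end{definition}

\begin{theorem}\label{T3}
Let $\Lambda,\Lambda'\in\cT$.
\begin{enumerate}
\item[(i)] The laws of the genealogy are equivalent if the two principal parts are equal, and singular otherwise.
\item[(ii)] The laws of the ranked tree are equivalent if the two principal parts are proportional, and singular otherwise.
\end{enumerate}
\end{theorem}

So $\alpha_i$ and $a_i$ are identifiable exactly when $\alpha_i\ge\alpha_1-1/2$. Discarding all the branch lengths costs only the common scale of the $a_i$.

\begin{remark}
Since $\alpha_1>1$, we have $\alpha_1-1/2>\alpha_1/2$. A genealogy therefore reveals strictly less than the path of a L\'evy process with the same jump measure. The two boundaries meet at $\alpha_1=1$.
\end{remark}

\section{Estimation from the shape of the tree}\label{s5}

In view of Theorem \ref{T3}, we leave all terms at or below the boundary in the remainder.

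\begin{assumption}\label{A2}
Assumption \ref{A1} holds with $\alpha_{j+1}=\alpha_1-1/2$.
\end{assumption}

The integer $j$ is unknown, and the remainder need not have a density. Our data are the numbers $C^n_k$ of nodes with exactly $k$ children in the tree of $n$ individuals. They involve neither the times nor the order of the mergers.

The total number of mergers has stable fluctuations of order $n^{1/\alpha_1}$ under power law conditions on $\Lambda$; see Gnedin and Yakubovich (2007). These are larger than $\sqrt n$, so we avoid comparing the counts with deterministic expansions in $n$. We eliminate the successive terms by varying the degree $k$ instead, which leaves their weights free to be random.

Let $e_2(z)=1$, and $e_k(z)=(2-z)\cdots(k-1-z)$ for $k\ge3$. These polynomials form a basis, so there is a unique linear functional $L_n$ on polynomials with
\[
L_n(e_k)=k!\,C^n_k,\qquad k\ge2.
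\]
We will see that, up to an error of order $\sqrt n$, it integrates against a random measure carried by $\{\alpha_1,\ldots,\alpha_j\}$. We locate the atoms by the classical method of orthogonal polynomials; see Lindsay (1989) for its use with mixtures. Starting from $\Psi_0=1$, define recursively
\[
d_r=L_n(\Psi_r^2),\qquad
\Psi_{r+1}(z)=z^{r+1}-\sum_{l=0}^r\frac{L_n(z^{r+1}\Psi_l)}{d_l}\,\Psi_l(z).
\]
Stop at the first $r$ such that $d_r\le\sqrt n\log n$, and call it $\widehat\jmath_n$. The estimators $\widehat\alpha^n_1>\widehat\alpha^n_2>\cdots$ are the zeros of $\Psi_{\widehat\jmath_n}$. Any quantity left undefined by this rule is given an arbitrary value.

\begin{theorem}\label{T4}
Under Assumption \ref{A2}, we have $\PP(\widehat\jmath_n=j)\to1$, and the sequences
\[
n^{1/2-\eta_i}\,(\widehat\alpha^n_i-\alpha_i),\qquad i=1,\ldots,j,
\]
are bounded in probability. For fixed $j$ and $K_0$, these asymptotic statements are uniform when $(\alpha_i,a_i)_{i\le j}$ stays in a compact set of values allowed by Assumption \ref{A2}.
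\end{theorem}

\begin{remark}
When $\widehat\jmath_n=1$, the estimator is simply $2-3C^n_3/C^n_2$. In general, with probability tending to $1$, only $C^n_2,\ldots,C^n_{2j+2}$ are used. The theorem is unchanged under any time change of the coalescent.
\end{remark}

\section{Optimality of the rates}\label{s6}

The node degrees are a small part of the genealogy, so one may ask whether the rest would give faster rates. To answer this it is enough to consider the parametric model
\begin{equation}\label{param}
F(dx)=\sum_{l=1}^j\frac{a_l\alpha_l}{x^{1+\alpha_l}}\,dx,
\end{equation}
with parameters as in Assumption \ref{A2}. Fix $i\le j$ and $\varepsilon\in(0,1]$, and let $s_n=\varepsilon n^{\eta_i-1/2}$. Let $\PP^{(n)}$ be the law obtained when the $i$th term of (\ref{param}) is multiplied by $(nx)^{-s_n}$. For large $n$ this is a model of the same form, with $i$th index $\alpha_i+s_n$, and its parameters converge to those of $\PP$.

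\begin{theorem}\label{T5}
If $\varepsilon$ is small enough, then for all large $n$ and every $\cG_n$-measurable estimator $T_n$,
\[
\max\Bigl\{\PP\bigl(|T_n-\alpha_i|\ge s_n/2\bigr),\
\PP^{(n)}\bigl(|T_n-\alpha_i-s_n|\ge s_n/2\bigr)\Bigr\}\ge\frac14.
\]
\end{theorem}

Together with the uniformity in Theorem \ref{T4}, this shows that $n^{1/2-\eta_i}$ is the exact local minimax rate, with no logarithmic factor. The rate is the same whether or not the times, the number $j$ and the remainder are known. Its exponent vanishes at the boundary of Theorem \ref{T3}.

\section{Conclusions}\label{s7}

Whether two $\Lambda$-coalescents can be told apart from one genealogy is decided by the series (\ref{series}). If the coalescent stays infinite, all of $\Lambda$ is identifiable. For sums of power laws with leading index in $(1,2)$, only the terms within $1/2$ of that index are, and counting nodes by degree estimates the indices strictly inside this range at the best rates.

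All our impossibility results carry over to sequence data, which are generated from the genealogy by a given mutation mechanism. The positive results do not carry over automatically, because mutations at a fixed rate resolve only part of the tree. We have not determined the exact boundary for such data.

\appendix
\section*{Appendix: Proofs}

The letters $K$ and $c$ denote positive constants which may vary from line to line, and never depend on $n$ or $b$. We often use the following consequence of the triangle inequality in $\ell^2$, for nonnegative numbers, together with its version for integrals:
\begin{equation}\label{tri}
\Bigl(\sqrt{\textstyle\sum x_l}-\sqrt{\textstyle\sum y_l}\Bigr)^2\le\sum\bigl(\sqrt{x_l}-\sqrt{y_l}\bigr)^2.
\end{equation}
A function $g:\mathbb N\to[0,\infty)$ is called \emph{admissible} if it is nondecreasing and $g(1)=0$.

\section{Proof of Theorem \ref{T1}}

\begin{lemma}\label{L1}
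The functions $H$, $\wH$ and $\wH'$ are admissible.
\end{lemma}

\begin{proof}
Apply (\ref{tri}) to (\ref{cons}) and sum over $\pi$. Distinct $\pi$ have disjoint sets of extensions, so $H_b\le H_{b+1}$. Next, minimizing a quadratic gives
\[
\wH_b=\min_{y\ge0}\sum_\pi\Bigl(\sqrt{q_b(\pi)}-\sqrt{y\,q'_b(\pi)}\Bigr)^2.
\]
For each $y$ the sum is nondecreasing in $b$, by the first part, and hence so is the minimum. The case of $\wH'$ is symmetric.
\end{proof}

The next lemma is a version of the standard inequalities for Hellinger processes; see Jacod and Shiryaev (2003), Section V.4. It does not require consistency.

\begin{lemma}\label{L2}
Let $Q$ and $Q'$ be the laws of two merging chains on the partitions of $[n]$, started from singletons. Let their rates be $r_b(\pi)$ and $r'_b(\pi)$, with positive total rates for $b\ge2$. Put $h(1)=0$ and
\[
h(b)=\sum_\pi\Bigl(\sqrt{r_b(\pi)}-\sqrt{r'_b(\pi)}\Bigr)^2,\qquad A_t=\int_0^th(N^n_s)\,ds,\qquad A=A_\infty.
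\]
Then the affinity $\rho$ of $Q$ and $Q'$ satisfies
\[
1-\rho\le\tfrac14\bigl(\E_QA+\E_{Q'}A\bigr),\qquad \rho^6\le\E_Q\,e^{-2A}.
\]
\end{lemma}

\begin{proof}
The density $p_t$ of a path on $[0,t]$ is the product of the rates of its jumps, times the exponential of minus the integrated total rate. Define $p'_t$ likewise. Define $p^*_t$ and $\E^*$ for the chain with rates $\sqrt{r_b(\pi)r'_b(\pi)}$. The average of the first two total rates exceeds the third by $h(b)/2$. Hence
\[
\sqrt{p_tp'_t}=p^*_t\,e^{-A_t/2},
\]
and the same identity holds for the densities $p,p',p^*$ of complete paths ending in one block. If the third chain is stuck at some $b\ge2$, then $h(b)>0$ and $A=\infty$. So in all cases $\rho=\E^*e^{-A/2}$. It follows that
\[
1-\rho=\frac12\int_0^\infty\E^*\bigl(h(N^n_t)e^{-A_t/2}\bigr)\,dt,
\]
and $\sqrt{p_tp'_t}\le(p_t+p'_t)/2$ gives the first bound. By the Jensen and Cauchy--Schwarz inequalities,
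\[
\rho^3\le\E^*e^{-3A/2}=\int\sqrt{pp'}\,e^{-A}\le\bigl(\E_Q\,e^{-2A}\bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
For an exchangeable coalescent and an admissible $g$, the variable $A=\int_0^\infty g(N^n_t)\,dt$ satisfies $\E e^{-2A}\le(1+2\E A)^{-1}$.
\end{lemma}

\begin{proof}
Let $\mu(m)=\E\int_0^\infty g(N^m_t)\,dt$, which is finite. Since $N^m\le N^n$, we have $\mu(m)\le\mu(n)$ for $m\le n$. Put $A_t=\int_0^tg(N^n_s)\,ds$. By the Markov property, the conditional mean of $A-A_t$ given the past at time $t$ is $\mu(N^n_t)\le\mu(n)$. The rest is the usual argument for lifetimes which are ``new better than used in expectation'' [Barlow and Proschan (1975)]. We have
\[
A-\tfrac12(1-e^{-2A})=\int_0^\infty2g(N^n_t)\,e^{-2A_t}(A-A_t)\,dt.
\]
With $\phi=\E e^{-2A}$, taking expectations gives $\mu(n)-\frac12(1-\phi)\le\mu(n)(1-\phi)$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
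(1) Take $r=q$ and $r'=q'$ in Lemma \ref{L2}, so that $h=H$. The first bound there gives $1-\rho_n\le I_n/2$. The second, with Lemmas \ref{L1} and \ref{L3}, gives $\rho_n^6\le(1+2\E A)^{-1}$. The same holds with $\E'$ by symmetry.

(2) For the ranked tree, take $r=q$ and
\begin{equation}\label{rescale}
r'_b(\pi)=q'_b(\pi)\lambda_b/\lambda'_b.
\end{equation}
The ranked tree has the same law under $Q'$ as under $\PP'$. Given the ranked tree, the holding times have the same law under $Q$ and $Q'$. Therefore $\rho=\widetilde\rho_n$. Moreover $h(b)=2\lambda_b(1-\theta_b)$ lies between $\wH_b$ and $2\wH_b$. The upper bound for $\widetilde\rho_n$ follows as in step (1), using $h\ge\wH$ and then exchanging the two coalescents.

Finally, $\E_QA\le2\E\int\wH_{N^n_t}dt$. The quantity $\E_{Q'}A$ is the expected sum of $2(1-\theta_b)$ over the values $b\ge2$ visited by $N^n$. It is therefore equal to
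\begin{equation}\label{visit}
\E'\int_0^\infty2\lambda'_{N^n_t}(1-\theta_{N^n_t})1_{\{N^n_t\ge2\}}\,dt\le2\E'\int_0^\infty\wH'_{N^n_t}\,dt.
\end{equation}
Hence $1-\widetilde\rho_n\le\widetilde I_n$.
\end{proof}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}

Summing (\ref{rates}) gives
\begin{equation}\label{gam}
\gamma_b=\int\frac{bx-1+(1-x)^b}{x^2}\,\Lambda(dx)=\sum_{i=0}^{b-2}(b-1-i)\int(1-x)^i\Lambda(dx),
\end{equation}
the first integrand being extended by continuity at $0$. So $\gamma_b$ is increasing. Also, $\gamma_b/\binom b2$ is the mean of $\int(1-x)^{U-1}\Lambda(dx)$, where $U$ is the smaller element of a uniformly chosen pair in $[b]$. Since $U$ increases stochastically with $b$, this ratio is nonincreasing. Consequently
\begin{equation}\label{doub}
\gamma_b\le\gamma_{2b}\le6\gamma_b,\qquad b\ge2.
\end{equation}

The test functions in the next proof are adapted from those used for coming down from infinity by Schweinsberg (2000a) and Berestycki, Berestycki and Limic (2010).

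\begin{lemma}\label{L4}
For a $\Lambda$-coalescent and an admissible $g$,
\[
\E\int_0^\infty g(N^n_t)\,dt\le12\sum_{b\ge2}\frac{g(b)}{\gamma_b}.
\]
If the series diverges, the left side tends to $\infty$ with $n$.
\end{lemma}

\begin{proof}
(1) Let $V(m)=\sum_{l=2}^mg(2l)/\gamma_l$. A merger of $k$ blocks out of $m$ removes the top $k-1$ terms of this sum. At least half of them have $2l\ge m$, and each such term is at least $g(m)/\gamma_m$. So the generator of $N^n$, applied to $V$, is at most $-g(m)/2$ at $m$. Dynkin's formula gives $\E\int g(N^n_t)\,dt\le2V(n)$, and (\ref{doub}) gives the stated bound.

(2) Suppose that the series diverges. As $n\to\infty$ the left side increases to $\E\int g(N_t)\,dt$, where $g(\infty)=\sup g>0$. If $\sum1/\gamma_b=\infty$, then $N_t=\infty$ for all $t$, and this limit is infinite.

(3) Otherwise put $u(m)=\sum_{l>m}1/\gamma_l$ and $u(\infty)=0$. By (\ref{doub}), a merger of $k\le m/2$ blocks out of $m$ increases $u$ by at most $6(k-1)/\gamma_m$. Any other merger increases $u$ by at most $u(1)$. Since
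\[
\sum_kk(k-1)q_{m,k}=m(m-1)\Lambda([0,1)),
\]
the total rate of mergers with $k>m/2$ is at most $8\Lambda([0,1))$. The generator applied to $u$ is thus bounded by a constant $K$. So $\E u(N^n_t)\le u(n)+Kt$, and in the limit $\E u(N_t)\le Kt$.

By Markov's inequality, $\PP(N_t\ge b)\ge1/2$ for $t\le u(b-1)/(2K)$. Therefore
\[
\E\int_0^\infty g(N_t)\,dt\ge\sum_{b\ge2}\bigl(g(b)-g(b-1)\bigr)\frac{u(b-1)}{4K}
=\frac1{4K}\sum_{l\ge2}\frac{g(l)}{\gamma_l}=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) If $S=\infty$, then $I_n\to\infty$ by Lemmas \ref{L1} and \ref{L4}, so $\rho_n\to0$ by Theorem \ref{T1}. In the same way, $\widetilde S=\infty$ implies $\widetilde\rho_n\to0$.

(2) Suppose $S<\infty$. By monotonicity and (\ref{doub}),
\[
\frac{bH_b}{\gamma_b}\le6\sum_{l=b+1}^{2b}\frac{H_l}{\gamma_l}\to0.
\]
By (\ref{tri}) we have $(\sqrt{\gamma_b}-\sqrt{\gamma'_b})^2\le bH_b$. Hence $\gamma'_b/\gamma_b\to1$, and $\sum H_b/\gamma'_b<\infty$ too. The condition $S<\infty$ is thus symmetric in $\Lambda$ and $\Lambda'$.

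(3) Suppose in addition that $\Lambda((0,1))>0$, so that all $q_{b,k}$ are positive. We show that $\PP'\ll\PP$ on $\cG$. Write $\PP_n$ and $\PP'_n$ for the laws of $\Pi^n$. Fix $b_0\ge2$, and let $Q_n$ be the law of the chain which uses the rates $q_b$ for $b>b_0$ and $q'_b$ for $b\le b_0$.

Apply Lemma \ref{L2} to $Q_n$ and $\PP'_n$. Here $h(b)=H_b1_{\{b>b_0\}}$, which is admissible. The variable $A$ depends only on the path up to the first time $\sigma$ at which $N^n\le b_0$, and $Q_n$ agrees with $\PP_n$ up to that time. By Lemma \ref{L4}, one minus the affinity of $Q_n$ and $\PP'_n$ is at most
\[
\epsilon(b_0)=3\sum_{b>b_0}H_b\Bigl(\frac1{\gamma_b}+\frac1{\gamma'_b}\Bigr).
\]
Thus $|Q_n(B)-\PP'_n(B)|\le\sqrt{2\epsilon(b_0)}$ for all $n$ and all $B\in\cG_n$.

We also have $Q_n\ll\PP_n$. Under $\PP_n$ and given $N^n_\sigma=b$, the density $dQ_n/d\PP_n$ has the law of $d\PP'_b/d\PP_b$ under $\PP_b$. Since $b\le b_0$, these densities are uniformly integrable in $n$.

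Now let $B\in\cG$ with $\PP(B)=0$. Choose $B_n\in\cG_n$ with $(\PP+\PP')(B\triangle B_n)\to0$. Then $Q_n(B_n)\to0$, so $\PP'(B)\le\sqrt{2\epsilon(b_0)}$. Letting $b_0\to\infty$ gives $\PP'(B)=0$.

By step (2) we may exchange the two measures. Hence the laws are equivalent if neither measure is a multiple of $\delta_0$, and they are not singular if exactly one is. If both are, then $\gamma'_b/\gamma_b\to1$ forces $\Lambda=\Lambda'$. This proves (i).

(4) Suppose $\widetilde S<\infty$, and use the rates $r'$ of (\ref{rescale}). As in step (2), $b\wH_b/\gamma_b\to0$ and
\[
\Bigl(\sqrt{\gamma_b}-\sqrt{\gamma'_b\lambda_b/\lambda'_b}\Bigr)^2\le2b\wH_b.
\]
So $\gamma'_b/\lambda'_b\sim\gamma_b/\lambda_b$, which gives $\sum\wH'_b/\gamma'_b<\infty$. Repeat step (3) with $r'$ in place of $q'$, and with $B\in\cR$ and $B_n\in\cR_n$. By the argument for (\ref{visit}), restricted to $b>b_0$, we may take
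\[
\epsilon(b_0)=6\sum_{b>b_0}\Bigl(\frac{\wH_b}{\gamma_b}+\frac{\wH'_b}{\gamma'_b}\Bigr).
\]
The same conclusions follow. If both measures are multiples of $\delta_0$, their ranked trees have the same law. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(i) The numbers $q_{b,b}$ are the moments of $\Lambda$. So if $\Lambda'\ne\Lambda$, then $H_b$ is positive for some $b$, and by Lemma \ref{L1} it stays bounded away from $0$ afterward. Thus $S=\infty$ whenever $\sum1/\gamma_b=\infty$. Conversely, for $\Lambda'=\Lambda+\delta_{1/2}$ we have $H_b\le\lambda'_b-\lambda_b\le4$. Thus $S<\infty$ whenever $\sum1/\gamma_b<\infty$.

(ii) For $m\ge1$ let $F_m$ be the restriction of $F$ to $[2^{-m},2^{1-m})$, which is a finite measure. Let $F'_m$ be a measure of the same mass on this interval. Let $H_b^{(m)}$ be the value of $H_b$ for the pair $x^2F_m$, $x^2F'_m$. It is at most twice the mass of $F_m$, and for fixed $b$ it tends to $0$ as $F'_m\to F_m$ weakly.

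By dominated convergence we can choose $F'_m$, either atomic or with a density, so that $\sum_bH_b^{(m)}/\gamma_b\le2^{-m}$. The measure $\Lambda'=\Lambda(\{0\})\delta_0+x^2\sum_mF'_m$ is finite and charges $(0,1)$. By (\ref{tri}) we have $S\le1$.

(iii) Take $\Lambda=c\delta_0$, so that $\gamma_b=c\binom b2$, and $\Lambda'=c\delta_0+\Lambda_1$. Let $q^1_{b,k}$ be the rates of $\Lambda_1$. Then
\[
\sum_{k\ge3}q^1_{b,k}\le H_b\le\sum_{k\ge2}q^1_{b,k},\qquad
\frac{\wH_b}{\gamma_b}=\frac1{\lambda'_b}\sum_{k\ge3}q^1_{b,k},
\]
and $\lambda'_b/\binom b2$ lies between $c$ and the mass of $\Lambda'$. The identity $\binom bk\binom k2=\binom b2\binom{b-2}{k-2}$ and the negative binomial series give
\[
\sum_{b\ge k}\binom b2^{-1}q^1_{b,k}=\binom k2^{-1}\int x^{-1}\Lambda_1(dx).
\]
Summing over $k$, we see that each of $S$ and $\widetilde S$ is finite exactly when this integral is.
\end{proof}

\section{Proof of Theorem \ref{T3}}

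(1) We first record three facts. For $F(dx)=x^{-1-\alpha}dx$ on $(0,1)$, with $0<\alpha<2$, the beta integral gives
\begin{equation}\label{power}
q_{b,k}=w_b(\alpha)\,\frac{e_k(\alpha)}{k!},\qquad
w_b(\alpha)=\frac{\Gamma(2-\alpha)\Gamma(b+1)}{\Gamma(b+1-\alpha)}\sim\Gamma(2-\alpha)\,b^\alpha.
\end{equation}
A finite measure $\widetilde F$ contributes at most its mass to $\lambda_b$.

Next, for $\Lambda\in\cT$,
\begin{equation}\label{order}
c\,b^{\alpha_1}\le q_{b,2}\le\lambda_b\le\gamma_b\le\int(bx\wedge b^2x^2)\,F(dx)\le Kb^{\alpha_1}.
\end{equation}
The first inequality comes from (\ref{power}) and the fourth from (\ref{gam}). The last follows by integration by parts from $F((u,1))\le Ku^{-\alpha_1}$ and $1<\alpha_1<2$.

Finally, suppose that $F$ and $F'$ have densities $f$ and $f'$. Applying (\ref{tri}) to each integral (\ref{rates}) gives
\begin{equation}\label{hell}
H_b\le\int_0^1\bigl(\sqrt{f(x)}-\sqrt{f'(x)}\bigr)^2(1\wedge b^2x^2)\,dx.
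\end{equation}
This is the Hellinger integral of the L\'evy case, with the jumps below $1/b$ discounted.

(2) Suppose that the principal parts are equal, so $\alpha_1=\alpha_1'$. Let $f$ and $f'$ be the two sums of powers in (\ref{classT}). We have $|f-f'|\le Kx^{-1-\beta}$ for some $\beta\in(\alpha_1/2,\alpha_1-1/2)$. Hence
\[
\bigl(\sqrt f-\sqrt{f'}\bigr)^2\le(f-f')^2/f\le Kx^{-1-(2\beta-\alpha_1)}.
\]
By (\ref{tri}), the finite measures add at most a constant to the bound (\ref{hell}). So $H_b\le Kb^{2\beta-\alpha_1}$, and $S\le K\sum b^{2(\beta-\alpha_1)}<\infty$. The laws are equivalent by Theorem \ref{T2}.

Multiplying $\Lambda'$ by a constant does not change the law of the ranked tree. This therefore also proves the equivalence in (ii).

(3) Suppose that the principal parts differ, with $\alpha_1\ge\alpha'_1$, say. The leading term of $f-f'$ is then a nonzero multiple of $x^{-1-\beta}$, for some $\beta\ge\alpha_1-1/2$. By (\ref{power}) there is a $\chi\ne0$ such that
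\begin{equation}\label{diff}
q_{b,k}-q'_{b,k}\sim\chi\,b^\beta e_k(\beta)/k!,\qquad k=2,3.
\end{equation}
Keeping only $k=2$ in $H_b$ and using (\ref{order}), we get $H_b/\gamma_b\ge c\,b^{2(\beta-\alpha_1)}\ge c/b$ for large $b$. Thus $S=\infty$.

(4) Suppose that the principal parts are not proportional. Put $p_k=q_{b,k}/\lambda_b$, $p'_k=q'_{b,k}/\lambda'_b$ and $D_b=p_2p'_3-p_3p'_2$. Then
\[
|D_b|\le\sum_k|p_k-p'_k|\le2\sqrt{1-\theta_b^2},
\]
so $\wH_b/\gamma_b\ge cD_b^2$ by (\ref{order}).

If $\alpha_1\ne\alpha'_1$, the ratios $p_3/p_2$ and $p'_3/p'_2$ tend to the distinct limits $(2-\alpha_1)/3$ and $(2-\alpha'_1)/3$. Since $p_2,p'_2\ge c$, we get $|D_b|\ge c$ for large $b$.

If $\alpha_1=\alpha'_1$, rescale $\Lambda'$ so that $a'_1=a_1$. Then (\ref{diff}) holds with $\alpha_1-1/2\le\beta<\alpha_1$. Since $e_3(\beta)\ne e_3(\alpha_1)$, the quantity
\[
\lambda_b\lambda'_bD_b=q_{b,3}(q_{b,2}-q'_{b,2})-q_{b,2}(q_{b,3}-q'_{b,3})
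\]
is equivalent to a nonzero multiple of $b^{\alpha_1+\beta}$. So $|D_b|\ge c\,b^{\beta-\alpha_1}$ for large $b$.

In both cases $D_b^2\ge c/b$ eventually, and $\widetilde S=\infty$. \qed

\section{Proof of Theorem \ref{T4}}

All constants below can be chosen uniformly in the sense of the theorem. We write $\|\varphi\|$ for the largest absolute value of the coefficients of a polynomial $\varphi$.

(1) We claim that for $2\le k\le2j+2$ and $b\ge2$, with $q_{b,k}=0$ when $k>b$,
\begin{equation}\label{expq}
\Bigl|k!\,q_{b,k}-\sum_{i=1}^ja_i\alpha_iw_b(\alpha_i)e_k(\alpha_i)\Bigr|\le Kb^{\alpha_1-1/2}.
\end{equation}
It suffices to consider $b>2k$. Let $M$ be the difference between $F$ and the measure (\ref{param}). By Assumption \ref{A2}, $|M((u,1))|\le Ku^{1/2-\alpha_1}$. With $\psi(x)=\binom bkx^k(1-x)^{b-k}$, Fubini's theorem gives
\[
\int\psi\,dM=\int_0^1\psi'(u)M((u,1))\,du.
\]
We have $|\psi'(u)|\le Kb\bigl((bu)^{k-1}+(bu)^k\bigr)e^{-bu/2}$. Since $k>\alpha_1-1/2$, the integral is at most $Kb^{\alpha_1-1/2}$ in absolute value. With (\ref{power}), this proves (\ref{expq}).

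The case $k=2$ gives $\gamma_b\ge c\,b^{\alpha_1}$ for large $b$, and then for all $b$ by (\ref{doub}). The bound $\gamma_b\le Kb^{\alpha_1}$ follows as in (\ref{order}).

(2) Define the random weights
\[
B_i^n=a_i\alpha_i\int_0^\infty w_{N^n_t}(\alpha_i)\,1_{\{N^n_t\ge2\}}\,dt.
\]
We have $\E(n-N^n_t)\le\gamma_nt$. So for any $\epsilon>0$, with probability at least $1-2\epsilon$, we have $N^n_t>n/2$ for all $t\le\epsilon n/\gamma_n$. On this event $B^n_i\ge c\epsilon n^{1-\eta_i}$. Thus
\begin{equation}\label{Blow}
1/B^n_i=O_P(n^{\eta_i-1}),\qquad i=1,\ldots,j.
\end{equation}
Since $\eta_j<1/2$, it follows that $\min_iB_i^n/(\sqrt n\log n)\to\infty$ in probability.

(3) The variable $C^n_k-\int_0^\infty q_{N^n_t,k}\,dt$ is the terminal value of a compensated counting process. Its second moment is $\E C^n_k\le n$. Lemma \ref{L4}, with $g(b)=(b\wedge n)^{\alpha_1-1/2}1_{\{b\ge2\}}$, gives
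\[
\E\int_0^\infty(N^n_t)^{\alpha_1-1/2}1_{\{N^n_t\ge2\}}\,dt\le K\sum_{b\ge2}\frac{(b\wedge n)^{\alpha_1-1/2}}{b^{\alpha_1}}\le K\sqrt n.
\]
Combine these two facts with (\ref{expq}). For all polynomials $\varphi$ of degree at most $2j$ we obtain
\begin{equation}\label{key}
\Bigl|L_n(\varphi)-\sum_{i=1}^jB^n_i\varphi(\alpha_i)\Bigr|\le Z_n\|\varphi\|,
\end{equation}
where $Z_n$ does not depend on $\varphi$ and $\E Z_n\le K\sqrt n$.

(4) If $\varphi$ has degree less than $j$, then $\sum_i\varphi(\alpha_i)^2\ge c\|\varphi\|^2$. By (\ref{key}),
\[
L_n(\varphi^2)\ge\bigl(c\min_iB^n_i-KZ_n\bigr)\|\varphi\|^2.
\]
A monic polynomial has norm at least $1$. So with probability tending to $1$ we have $d_r>\sqrt n\log n$ for all $r<j$. On this event $\Psi_j$ is defined, and $L_n(\Psi_j\varphi)=0$ for every $\varphi$ of degree less than $j$.

(5) Let $\omega(z)=\prod_i(z-\alpha_i)$, and let $\ell_1,\ldots,\ell_j$ be the Lagrange polynomials for the nodes $\alpha_1,\ldots,\alpha_j$. Since $\Psi_j$ is monic, we can write $\Psi_j=\omega+\sum_iy_i\ell_i$ with $y_i=\Psi_j(\alpha_i)$. Applying (\ref{key}) to $\Psi_j\ell_i$ gives
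\[
B^n_i|y_i|\le KZ_n\bigl(1+\max_l|y_l|\bigr).
\]
As $Z_n/\min_iB^n_i\to0$ in probability, we first get $\max_l|y_l|\to0$ in probability. Then (\ref{Blow}) yields
\[
B^n_i|y_i|=O_P(\sqrt n),\qquad y_i=O_P(n^{\eta_i-1/2}).
\]

Applying (\ref{key}) to $\Psi_j^2$ now gives $d_j=\sum_iB^n_iy_i^2+O_P(\sqrt n)=O_P(\sqrt n)$. With step (4), this shows that $\PP(\widehat\jmath_n=j)\to1$.

Finally, $\|\Psi_j-\omega\|\to0$ in probability and $\omega'(\alpha_i)\ne0$. So with probability tending to $1$ we have $|\Psi_j'|\ge c$ on a fixed neighborhood of each $\alpha_i$, and $\Psi_j$ has a zero within $|y_i|/c$ of $\alpha_i$. These $j$ zeros are distinct, so they are $\widehat\alpha^n_1,\ldots,\widehat\alpha^n_j$. \qed

\section{Proof of Theorem \ref{T5}}

Let $f$ and $f_n$ be the densities of $F$ under $\PP$ and $\PP^{(n)}$. Put $\kappa=2\alpha_i-\alpha_1$, which lies in $(0,2)$. Since $|e^v-1|\le|v|(1\vee e^v)$,
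\[
\bigl(\sqrt f-\sqrt{f_n}\bigr)^2\le\frac{(f-f_n)^2}f\le Ks_n^2\,x^{-1-\kappa}\log^2(nx)\bigl(1\vee(nx)^{-2s_n}\bigr).
\]
Take $n$ so large that $4s_n<2-\kappa$. For $b\le n$, the substitution $x=y/b$ in (\ref{hell}) gives
\begin{align*}
H_b&\le Ks_n^2b^\kappa\int_0^\infty\frac{1\wedge y^2}{y^{1+\kappa}}\,(1\vee y^{-2s_n})\log^2(ny/b)\,dy\\
&\le Ks_n^2b^\kappa\bigl(1+\log^2(n/b)\bigr).
\end{align*}

We have $f_n\ge n^{-s_n}f$ and $n^{-s_n}\to1$. So $\gamma_b\ge c\,b^{\alpha_1}$ in both models, uniformly in large $n$. Apply Lemma \ref{L4} to both models with $g(b)=H_{b\wedge n}$. Since $\kappa-\alpha_1=-2\eta_i>-1$ and $\alpha_1>1$,
\[
I_n\le Ks_n^2\Bigl(\sum_{b\le n}b^{-2\eta_i}\bigl(1+\log^2(n/b)\bigr)+n^\kappa\sum_{b>n}b^{-\alpha_1}\Bigr)
\le Ks_n^2\,n^{1-2\eta_i}=K\varepsilon^2,
\]
where $K$ does not depend on $\varepsilon$.

By Theorem \ref{T1}, for every $B\in\cG_n$,
\[
|\PP(B)-\PP^{(n)}(B)|\le\sqrt{2(1-\rho_n)}\le\sqrt{I_n}.
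\]
This is at most $1/2$ when $\varepsilon$ is small. Take $B=\{T_n\ge\alpha_i+s_n/2\}$. The two probabilities in the theorem are at least $\PP(B)$ and $\PP^{(n)}(B^c)$, whose sum is at least $1/2$. \qed

\end{document}
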